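\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{erem}[ethm]{Remark}
\newenvironment{eproof}[1][Proof]
 {\par\noindent\emph{\textbf{#1}}\\ $\lhd$~}{~$\rhd$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ent}[2]{\mathbf{Ent}_{#1}\!\left(#2\right)}
\newcommand{\var}[2]{\mathbf{Var}_{#1}\!\left(#2\right)}
\newcommand{\ABS}[1]{\left|#1\right|}

\begin{document}

\title{\sl An elementary proof of the modified logarithmic Sobolev inequality
of Gentil, Guillin and Miclo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the modified logarithmic Sobolev inequality of Gentil,
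Guillin and Miclo for the measures $\exp(-|x|^\al)$, in its strong form where the
energy is restricted to the set on which the function is large. It rests on a
pointwise bound for the logarithm, Fubini's theorem and Young's inequality. The
constants are explicit and the endpoint $\al=1$ is included. The argument extends,
with numerical constants, to even convex potentials on the line.
\end{abstract}

\section{Introduction}

For a probability measure $\mu$ on $\R$ and a function $f\in L^2(\mu)$, set
$$
\ent{\mu}{f^2}=\int f^2\log\frac{f^2}{\int f^2d\mu}\,d\mu,
\qquad
\var{\mu}{f}=\int f^2d\mu-\Big(\int f\,d\mu\Big)^2 .
$$
The logarithmic Sobolev inequality of Gross \cite{gross} bounds the first quantity
by a multiple of $\int f'^2d\mu$, and the Poincar\'e inequality does the same for
the second. Consider, for $\al\geq1$, the measure
$$
\mu_\al(dx)=\frac1{Z_\al}e^{-|x|^\al}dx,\qquad Z_\al=2\,\Gamma(1+1/\al)\leq2 .
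$$
Poincar\'e's inequality holds for each $\mu_\al$, while that of Gross requires
$\al\geq2$ (see \cite{logsob}). For $\al<2$ the entropy can still be controlled
if the energy is modified. Bobkov and Ledoux \cite{BL} did this for $\al=1$.
For $\al\in]1,2]$ and $1/\al+1/\be=1$, Gentil, Guillin and Miclo
\cite[Theorem~3.1]{GGM} found constants $A,B$ such that
\begin{equation}\label{eq-ggm}
\ent{\mu_\al}{f^2}\leq A\,\var{\mu_\al}{f}
+B\int_{f\geq2}\ABS{\frac{f'}{f}}^\be f^2d\mu_\al
\end{equation}
whenever $f\geq0$ is smooth and $\int f^2d\mu_\al=1$. Their theorem also says that
for $\al=1$ the variance term alone suffices, provided $|f'|\leq1$.

\medskip

The proof in \cite{GGM} treats large and small entropies separately. The first case
uses a form of the Bobkov--G\"otze criterion \cite{BG}, the second uses
Muckenhoupt's criterion \cite{muck}, and both need asymptotic estimates of
integrals. Other routes, designed for wider classes of measures, lead to
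\eqref{eq-ggm} or to its consequence \eqref{eq-lsi} below. Barthe and Roberto
\cite{BR} reduce to monotone functions, slice them along geometric levels and
estimate the resulting capacities. Kolesnikov \cite{kol} starts from an
isoperimetric inequality and uses rearrangements. Gozlan \cite{gozlan} goes through
transportation inequalities. Barthe and Kolesnikov \cite{BK} obtain a defective
inequality by mass transport and then prove a theorem which removes the defect.
Papageorgiou \cite{papa} combines that theorem with a Sobolev inequality and the
$U$-bounds of \cite{HZ}.

\medskip

Our purpose is to prove \eqref{eq-ggm} directly, with none of these tools. Write
$V(x)=|x|^\al$. At each point either $\log f\leq V$ or $fe^{-V}>1$, and this gives
\begin{equation}\label{eq-point}
(\log f)^{1/\be}\leq|V'|+f^2e^{-V}\qquad\text{on }\{f>2\}.
\end{equation}
The integral of the right-hand side against $\mu_\al$ over $\{V\geq s\}$ is at most
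a constant times $e^{-s}$: the first term integrates exactly, and the second is
handled by $\int f^2d\mu_\al=1$. By Fubini's theorem, this tail bound is an $L^1$
Hardy inequality. One application of it bounds the entropy, whatever its size, and
there is no defect to remove.

\medskip

Several ingredients come from earlier work. The cut at level $2$, the use of a point
where $f\leq2$, a Hardy inequality whose weight depends on $f$, and the final
absorption by Young's inequality all appear, in an $L^2$ setting, in the small
entropy case of \cite{GGM}. An $L^1$ estimate applied to a primitive composed with
$f$ is the basis of \cite{kol}, where it is also noted that on the line the coarea
formula can be avoided. Inglis, Kontis and Zegarli\'nski \cite[Theorem~2.1]{IKZ}
compare a power of $\log f$ with the same power of the potential, and treat the
remainder with a Sobolev inequality. The simplification here is that the crude
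bound \eqref{eq-point} makes the tail estimate immediate.

\medskip

Section~\ref{sec-def} contains two elementary lemmas. In Section~\ref{sec-ex} we
prove \eqref{eq-ggm} with $A=16$ and $B=112^\be$, together with the case $\al=1$.
Section~\ref{sec-other}, which is not needed for this, runs the same argument for
an arbitrary even convex potential.

\section{Definitions and general properties}
\label{sec-def}

Derivatives of locally Lipschitz functions are understood almost everywhere. We
write $s\wedge t=\min(s,t)$ and $s\vee t=\max(s,t)$.

\subsection{Entropy and variance}

For $t\geq0$ define
$$
\Phi(t)=t^2\log t^2-t^2+1=4\int_1^tu\log u\,du\ \geq0 .
$$

\begin{elem}\label{lem-phi}
\begin{enumerate}[i:]
\item For $t\geq0$, $\ \Phi(t\wedge2)\leq4(t-1)^2$.
\item For $t\geq2$, $\ t^2\log t\leq2\Phi(t)$.
\item If $\mu$ is a probability measure, $f\geq0$ and $\int f^2d\mu=1$, then
$$
\ent{\mu}{f^2}=\int\Phi(f)\,d\mu
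\qquad\text{and}\qquad
\int(f-1)^2d\mu\leq2\,\var{\mu}{f}.
$$
\end{enumerate}
\end{elem}

\begin{eproof}
{\it i}. Integrate the bound $|u\log u|\leq2|u-1|$, valid on $]0,2]$, and use
$|t\wedge2-1|\leq|t-1|$.

{\it ii}. The difference of the two sides is $t^2(3\log t-2)+2$, and $3\log2>2$.

{\it iii}. The identity is the definition of the entropy. With
$m=\int f\,d\mu\in[0,1]$, the inequality reads $2(1-m)\leq2(1-m^2)$.
\end{eproof}

\subsection{A Hardy inequality in $L^1$}

Let $V:\R\to[0,\infty[$ be even, convex and not constant, with $V(0)=0$, and let
\begin{equation}\label{eq-mu}
\mu(dx)=\frac1Ze^{-V(x)}dx,\qquad Z=\int e^{-V}dx .
\end{equation}

\begin{elem}\label{lem-hardy}
Let $\int f^2d\mu\leq1$ and $c>0$. If $w$ is locally Lipschitz and $w(x_0)=0$, then
$$
\int|w|\,\big(|V'|+cf^2e^{-V}\big)\,d\mu\leq(2+cZ)\,e^{V(x_0)}\int|w'|\,d\mu .
$$
\end{elem}

\begin{eproof}
Put $\nu(dx)=(|V'|+cf^2e^{-V})e^{-V}dx$. For every real $s$,
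$$
\nu(V\geq s)\leq\int_{V\geq s}|V'|e^{-V}dx+ce^{-s}\int f^2e^{-V}dx
\leq(2+cZ)e^{-s}.
$$
If $y$ lies between $x_0$ and $x$, then $V(y)\leq V(x)+V(x_0)$. Hence
$|w(x)|\leq\int|w'(y)|\,\mathbf 1_{V(x)\geq V(y)-V(x_0)}\,dy$, and by Fubini's
theorem for nonnegative functions,
$$
\int|w|\,d\nu\leq\int|w'(y)|\;\nu\big(V\geq V(y)-V(x_0)\big)\,dy
\leq(2+cZ)\,e^{V(x_0)}\int|w'|e^{-V}dy .
$$
It remains to divide by $Z$.
\end{eproof}

\section{The inequality for the measure $\mu_\al$}
\label{sec-ex}

In this section $V(x)=|x|^\al$ with $\al\geq1$, and $1/\be=1-1/\al$.

\begin{ethm}\label{thm-main}
Let $f\geq0$ be locally Lipschitz with $\int f^2d\mu_\al=1$. If $\al>1$, then
\begin{equation}\label{eq-main}
\ent{\mu_\al}{f^2}\leq16\,\var{\mu_\al}{f}
+112^\be\int_{f>2}\ABS{\frac{f'}{f}}^\be f^2d\mu_\al .
\end{equation}
If $\al=1$ and $|f'|\leq1$, then
\begin{equation}\label{eq-one}
\ent{\mu_1}{f^2}\leq120\,\var{\mu_1}{f}.
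\end{equation}
\end{ethm}

\begin{ecor}\label{cor-main}
Let $\al\in]1,2]$. Every locally Lipschitz $f\in L^2(\mu_\al)$, of any sign,
satisfies \eqref{eq-main} with the last integral taken over
$\{|f|>2\|f\|_{L^2(\mu_\al)}\}$. Consequently there is $C_\al<\infty$ such that,
with $H(t)=\max(t^2,|t|^\be)$,
\begin{equation}\label{eq-lsi}
\ent{\mu_\al}{f^2}\leq C_\al\int_{f\neq0}H\Big(\frac{f'}{f}\Big)f^2d\mu_\al .
\end{equation}
\end{ecor}

\begin{eproof}
For $f\not\equiv0$, apply the theorem to $|f|/\|f\|_{L^2(\mu_\al)}$ and use
$\var{\mu_\al}{|f|}\leq\var{\mu_\al}{f}$. To get \eqref{eq-lsi}, bound the variance
by the Poincar\'e inequality $\var{\mu_\al}{f}\leq C\int f'^2d\mu_\al$
\cite[Chapter~6]{logsob}, recalling that $f'=0$ almost everywhere on $\{f=0\}$.
\end{eproof}

Both parts of the theorem follow from one estimate, which is of first order in $f'$.

\begin{eprop}\label{prop-key}
Let $\al\geq1$, and let $f\geq0$ be locally Lipschitz with $\int f^2d\mu_\al\leq1$.
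Then
\begin{equation}\label{eq-key}
\int\Phi(f)\,d\mu_\al\leq4\int(f-1)^2d\mu_\al
+28\int_{f>2}f\,|f'|\,(\log f)^{1/\al}\,d\mu_\al .
\end{equation}
\end{eprop}

\begin{eproof}
We first check \eqref{eq-point}, at a point $x\neq0$ where $f>2$. If
$\log f\leq|x|^\al$, then $(\log f)^{1/\be}\leq|x|^{\al-1}\leq|V'|$. Otherwise
$f^2e^{-V}\geq f\geq\max(1,\log f)\geq(\log f)^{1/\be}$.

Now let
$$
w=4\int_2^{f\vee2}u\,(\log u)^{1/\al}\,du .
$$
This function is locally Lipschitz. It vanishes on $\{f\leq2\}$, so that $w'=0$
almost everywhere there, while $w'=4ff'(\log f)^{1/\al}$ on $\{f>2\}$. On the latter
set,
$$
\Phi(f)-\Phi(2)=4\int_2^fu\log u\,du\leq w\,(\log f)^{1/\be}.
$$
Together with \eqref{eq-point} and Lemma~\ref{lem-phi}.i, this gives, almost
everywhere on $\R$,
\begin{equation}\label{eq-split}
\Phi(f)\leq4(f-1)^2+w\,\big(|V'|+f^2e^{-V}\big).
\end{equation}
By Markov's inequality and $Z_\al\leq2$,
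$$
\mu_\al(f>2)\leq\tfrac14<\tfrac12e^{-1/2}\leq\mu_\al\big([-\tfrac12,\tfrac12]\big),
$$
so $w$ vanishes at some point $x_0$ with $|x_0|\leq1/2$. Integrate \eqref{eq-split}
and apply Lemma~\ref{lem-hardy} with $c=1$. The constant in that lemma is at most
$4\sqrt e<7$, which yields \eqref{eq-key}.
\end{eproof}

\begin{eproof}[Proof of Theorem~\ref{thm-main}]
Let $\al=1$ and $|f'|\leq1$. On $\{f>2\}$ we have
$f|f'|\log f\leq f(f-1)\leq2(f-1)^2$. The right-hand side of \eqref{eq-key} is thus
at most $60\int(f-1)^2d\mu_1$, and Lemma~\ref{lem-phi}.iii gives \eqref{eq-one}.

Let $\al>1$. Young's inequality $ab\leq a^\al+b^\be$ and Lemma~\ref{lem-phi}.ii
give, on $\{f>2\}$,
$$
28f|f'|(\log f)^{1/\al}
=\frac{f^2}{4}\,(\log f)^{1/\al}\,\ABS{\frac{112f'}{f}}
\leq\frac12\Phi(f)+\frac{112^\be}{4}\ABS{\frac{f'}{f}}^\be f^2 .
$$
If $f$ is bounded, then $\int\Phi(f)d\mu_\al$ is finite and half of it can be
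subtracted from both sides of \eqref{eq-key}:
\begin{equation}\label{eq-end}
\int\Phi(f)\,d\mu_\al\leq8\int(f-1)^2d\mu_\al
+\frac{112^\be}{2}\int_{f>2}\ABS{\frac{f'}{f}}^\be f^2d\mu_\al .
\end{equation}
This step only used $\int f^2d\mu_\al\leq1$, so for general $f$ it applies to
$f\wedge N$, $N>2$. The truncation does not increase the right-hand side, and
\eqref{eq-end} follows for $f$ by monotone convergence. Lemma~\ref{lem-phi}.iii
turns \eqref{eq-end} into \eqref{eq-main}.
\end{eproof}

\begin{erem}\rm
The normalisation $\int f^2d\mu_1=1$, under which the case $\al=1$ is also proved in
\cite{GGM}, cannot be dropped from \eqref{eq-one}. Indeed, by Jensen's inequality,
any $f$ supported in $[R,\infty[$, $R>0$, satisfies
$\ent{\mu_1}{f^2}\geq R\int f^2d\mu_1\geq R\,\var{\mu_1}{f}$.
\end{erem}

\section{Extension to even convex potentials}
\label{sec-other}

We return to the measure $\mu$ of \eqref{eq-mu}, and denote by
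$V^*(t)=\sup_x\{tx-V(x)\}\in[0,\infty]$ the Legendre transform of $V$.

\begin{ethm}\label{thm-convex}
If $f\geq0$ is locally Lipschitz and $\int f^2d\mu=1$, then
$$
\ent{\mu}{f^2}\leq16\,\var{\mu}{f}
+\frac12\int_{f>2}V^*\Big(\frac{192f'}{f}\Big)f^2d\mu .
$$
\end{ethm}

\begin{eproof}
For $s>0$ let $r(s)$ be the positive solution of $V(r)=s$, and put
$\theta(s)=s/r(s)$. These two functions replace $s^{1/\al}$ and $s^{1/\be}$. By
convexity $\theta$ is nondecreasing.

Let $r_0=r(\log2)$. For $|x|\geq r_0$, convexity gives
$e^{-V(x)}\leq2^{-|x|/r_0}$, so that $Z\leq r_0(2+1/\log2)<4r_0$. Hence
$\mu([-r_0,r_0])\geq r_0/Z>1/4$, and there is $x_0$ with $f(x_0)\leq2$ and
$V(x_0)\leq\log2$.

Almost everywhere on $\{f>2\}$ we have
$$
\theta(\log f)\leq|V'|+r_0^{-1}f^2e^{-V}.
$$
Indeed, if $\log f\leq V(x)$, the left-hand side is at most
$V(x)/|x|\leq|V'(x)|$. Otherwise it is at most
$r_0^{-1}\log f\leq r_0^{-1}f\leq r_0^{-1}f^2e^{-V}$.

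Take $w=4\int_2^{f\vee2}u\,r(\log u)\,du$, so that
$\Phi(f)-\Phi(2)\leq w\,\theta(\log f)$ on $\{f>2\}$. Lemma~\ref{lem-hardy} with
$c=1/r_0$ has constant at most $12$, and as in Proposition~\ref{prop-key} we get
$$
\int\Phi(f)\,d\mu\leq4\int(f-1)^2d\mu+48\int_{f>2}f\,|f'|\,r(\log f)\,d\mu .
$$
By the definition of $V^*$ and Lemma~\ref{lem-phi}.ii, on $\{f>2\}$,
$$
48f|f'|\,r(\log f)\leq\frac{f^2}{4}\Big(\log f+V^*\Big(\frac{192f'}{f}\Big)\Big)
\leq\frac12\Phi(f)+\frac14V^*\Big(\frac{192f'}{f}\Big)f^2 .
$$
All of this holds under the weaker assumption $\int f^2d\mu\leq1$. Since
$V^*(0)=0$, we may therefore truncate, absorb and conclude exactly as for
\eqref{eq-end}.
\end{eproof}

\begin{erem}\rm
\begin{enumerate}
\item An inequality of this type, with constants depending on $V$, is the main
result of \cite{GGM2}. It is proved there under the assumption
$(1+\varepsilon)V(x)\leq xV'(x)\leq(2-\varepsilon)V(x)$ for large $x$. For even
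log-concave measures on the line, numerical constants were obtained for the related
infimum convolution inequality by Lata{\l}a and Wojtaszczyk \cite{LW}.
\item For $V(x)=|x|$, the function $V^*$ vanishes on $[-1,1]$. The theorem then
gives $\ent{\mu_1}{f^2}\leq16\,\var{\mu_1}{f}$ as soon as $|f'|\leq f/192$ on
$\{f>2\}$. With Poincar\'e's inequality, this is the inequality of \cite{BL}, with
worse constants.
\end{enumerate}
\end{erem}

\end{document}
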